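\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Lipschitz bounds for drift-diffusion equations with nonlocal terms\\ from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ibdah's Lipschitz estimates for the drift-diffusion system with pressure, H\"older drift and dissipation $(-\Delta)^\alpha$, $\alpha\in(0,1]$. Convolution with the gradient of the Oseen kernel removes the pressure and the dissipation together. What remains is a transport equation whose source is a commutator, and Gr\"onwall's lemma finishes the proof. No modulus of continuity is constructed and the pressure is never estimated. The resulting bound is stronger than the original critical and supercritical bounds, and it implies both. We also reprove the three companion theorems, on the pressure-less problem, the viscous Burgers-Hilbert model and the Navier-Stokes system. In the last case we find that the Burgers-type inequality proposed as a criterion for global regularity has no global solution in the admissible class.
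\end{abstract}

\section{Introduction}
\subsection{Qualitative summary of the results}
Let $\cL=(-\Delta)^\alpha$ with $\alpha\in(0,1]$. Our main concern is the linear system
\begin{equation}\label{ddp}
\partial_tu+\cL u=(b\cdot\nabla)u+\nabla p,\qquad \nabla\cdot u=0,
\end{equation}
where the $C^{0,\beta}$ seminorm of $b(t,\cdot)$ is at most a non-decreasing function $g(t)\geq1$, and $2\alpha+\beta>1$. Put
\begin{equation}\label{exponents}
\gamma:=\frac1{2\alpha+\beta-1},\qquad q:=2\alpha\gamma>1 .
\end{equation}
Ibdah \cite{I1} proved that the Lipschitz constant of $u$ is controlled by $g$ and the scale-invariant quantity $\int g^q\,dt$. We show that
\[
\|\nabla u(t,\cdot)\|_{L^\infty}\leq 2\|\nabla u_0\|_{L^\infty}\,g(t)^{(1-\beta)\gamma}\exp\Big(C\int_0^tg^q\,ds\Big),
\]
and that this contains both estimates of \cite[Theorem 2.4]{I1}. The proof consists of Lemma \ref{kernel}, Proposition \ref{volterra} and \S\ref{pf4}.

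Three other equations are treated in \cite{I1}: the pressure-less problem
\begin{equation}\label{dd}
\partial_tu+\cL u=(b\cdot\nabla)u,
\end{equation}
the viscous Burgers-Hilbert model, in which $\cN$ is a singular integral operator of order zero,
\begin{equation}\label{bh}
\partial_tu-\Delta u=(u\cdot\nabla)u+\cN u,
\end{equation}
and the Navier-Stokes system
\begin{equation}\label{nse}
\partial_tu-\Delta u=(u\cdot\nabla)u+\nabla p,\qquad\nabla\cdot u=0.
\end{equation}
We give new proofs of the corresponding theorems as well.

\subsection{Previous work and implications of our results}
The proofs in \cite{I1} propagate a modulus of continuity, in the manner of Kiselev, Nazarov, Volberg and Shterenberg \cite{KNS,KNV}. For \eqref{ddp} this takes a pointwise formula for $\nabla p$, a continuity estimate derived from it, a description of the first breakthrough, a two-point bound for $\cL$, and three time-dependent moduli. None of these steps is needed below. We know of no other proof of that theorem. The sequel \cite{I2} again uses moduli of continuity, and \cite{I3} constructs fundamental solutions for drifts in Lebesgue classes. Both concern $\alpha=1$.

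Our tools have a long history. Silvestre and Vicol \cite{SV} propagated H\"older norms for \eqref{ddp} with $\alpha=1$ by a maximum principle for local averages. For \eqref{dd}, Silvestre \cite{S} proved differentiability, and Chaudru de Raynal, Menozzi and Priola \cite{CMP} obtained Schauder estimates from Duhamel's formula with the drift frozen along its flow. Proposition \ref{volterra} is an Eulerian version of that freezing. Writing a commutator as an integral of increments of $b$ is standard \cite{BCD}. Li and Zhao \cite{LZ} recently combined this with a maximum principle on dyadic blocks to prove Schauder estimates, and theirs is the closest argument to ours. The works \cite{S,CMP,LZ} have no pressure term. The point here is that one kernel disposes of the pressure and the dissipation at once, at exactly the Lipschitz level.

We also borrow from Henry's treatment of singular Gr\"onwall inequalities \cite{H}, the logarithmic interpolation of \cite{BG,BKM}, Leray's local theory for bounded velocities \cite{Le}, and Kaplan's use of the first eigenfunction to prove blowup \cite{Ka}.

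The statements are in \S\ref{secmain}, with the numbering of \cite{I1}. Section \ref{secprelim} contains the preliminaries, \S\ref{seccomm} the commutator estimate, and \S\ref{secproofs} the proofs of the theorems.

\section{Main results}\label{secmain}
\subsection{Formulation and precise statements}
Throughout, $\|\cdot\|$ is the supremum norm, $u_0=u(0,\cdot)$, and
\[
M(t):=\|\nabla u(t,\cdot)\|=\sup_{|e|=1}\|\partial_eu(t,\cdot)\|.
\]
Following \cite{I1}, a \emph{strong modulus} is a continuous non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $0<\omega'(0)<\infty$ and $\omega''(0^+)=-\infty$. It is required to be piecewise $C^2$ on $(0,\infty)$, with finite one-sided derivatives and $\omega'(\xi^+)\leq\omega'(\xi^-)$. Call $\Omega\in C([0,T]\times[0,\infty))$ \emph{admissible} if it is piecewise $C^1$ in $t$, each $\Omega(t,\cdot)$ is a strong modulus, and for some $C_d\geq1$
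\begin{equation}\label{hyp}
\partial_t\Omega\geq4\partial_\xi^2\Omega+\Omega\,\partial_\xi\Omega+C_d\left[\int_0^\xi\frac{\Omega^2(t,\eta)}{\eta^2}\,d\eta+\Omega\int_\xi^\infty\frac{\Omega(t,\eta)}{\eta^2}\,d\eta\right]
\end{equation}
on $(0,T]\times(0,\infty)$, with derivatives taken from the left.

\begin{thm}\label{thm1}
Let $d\geq3$ and let $\Omega_0$ be a strong modulus. There are $T_1=T_1(\Omega_0)<\infty$ and $\delta=\delta(\Omega_0,d)\in(0,1]$ with the following property. Suppose $\Omega$ is admissible on $[0,T]$ and $\Omega(0,\cdot)=\Omega_0$. Then $T<T_1$. Moreover, if $u_0$ is smooth, periodic and divergence-free, and $B>0$ satisfies
\begin{equation}\label{defB}
B\geq\frac{2\|u_0\|}{\Omega_0(\delta)}+\left(\frac{\delta\|\nabla u_0\|}{\Omega_0(\delta)}\right)^{1/2},
\end{equation}
then the smooth solution of \eqref{nse} exists beyond time $T/B^2$, and
\[
M(t)<B^2\partial_\xi\Omega(B^2t,0),\qquad 0\leq t\leq T/B^2.
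\]
\end{thm}
\begin{rmk}
Hypothesis 2.1 of \cite{I1} asks for one $\Omega_0$ that has an admissible extension to every $[0,T]$. The bound $T<T_1$ shows that this is false, so only the finite-time part of \cite[Theorem 2.1]{I1} has content. That theorem is printed with $\partial_\xi\Omega(t,0)$, while the rescaling in its proof gives $\partial_\xi\Omega(B^2t,0)$. Our proof gives both forms when $B\geq1$. The small parameter $\delta$ is chosen differently here, and may be smaller than the radius of concavity used in \cite{I1}.
\end{rmk}

Next, let $K(y)=\Phi(y/|y|)|y|^{-d}$, where $\Phi$ is H\"older continuous and has mean zero on the sphere. Let $\cN$ be the associated Fourier multiplier on $L$-periodic functions, with value $0$ on constants. We impose no zero-average condition on $u$, since \eqref{bh} need not preserve it.

\begin{thm}\label{thm2}
Let $d\geq2$, let $u_0$ be smooth and $L$-periodic, and set $\lambda_0:=3+8\|u_0\|+2\|\nabla u_0\|$. Then \eqref{bh} has a unique global smooth periodic solution, and
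\[
M(t)\leq\exp\big[2\log(\lambda_0)\exp(C_0t)\big],\qquad C_0=C_0(d,L,K).
\]
If $\cN=0$, then $M(t)\leq\lambda_0^2$.
\end{thm}

For the linear problems, fix $\alpha\in(0,1]$ and $\beta\in[0,1)$ with $2\alpha+\beta>1$. Let $g:[0,T]\to[1,\infty)$ be non-decreasing. The condition on the drift is
\begin{equation}\label{condb}
[b(t,\cdot)]_{C^{0,\beta}}\leq g(t),
\end{equation}
read as $\|b(t,\cdot)\|\leq g(t)$ when $\beta=0$. In either case $|b(t,x)-b(t,y)|\leq2g(t)|x-y|^\beta$. As in \cite{I1}, solutions belong to $C^1_tC^2_x((0,T]\times\rd)\cap C([0,T];W^{1,\infty})$ and satisfy one of the following:
\begin{itemize}
\item[A)] $u$ is periodic in space;
\item[B)] for each $t$, $u(t,\cdot)\in W^{2,\infty}(\rd)$ and $\nabla u(t,x)\to0$ as $|x|\to\infty$.
\end{itemize}

\begin{thm}\label{thm3}
If $u$ solves \eqref{dd} and \eqref{condb} holds for all $t$, then
\[
M(t)\leq2\max\big\{M(0),\,C\|u_0\|\,g(t)^\gamma\big\},\qquad t\in[0,T],
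\]
where $C=C(\alpha,\beta)$ does not depend on the dimension.
\end{thm}

\begin{thm}\label{thm4}
If $u$ solves \eqref{ddp} and \eqref{condb} holds for almost every $t$, then
\begin{equation}\label{main}
M(t)\leq2M(0)\,g(t)^{(1-\beta)\gamma}\exp\Big(C\int_0^tg^q\,ds\Big),\qquad t\in[0,T],
\end{equation}
where $C=C(d,\alpha,\beta)$. In particular, with $B:=\max\{1,2M(0)\}$,
\begin{align}
M(t)&\leq Bg(t)^\gamma\exp\Big(CB^{1-\beta}\int_0^tg^{2\alpha\gamma}\,ds\Big),\label{crit}\\
M(t)&\leq B\lambda(t)\log\lambda(t),\label{supercrit}
\end{align}
where
\[
\log\lambda(t):=\begin{cases}
g(t)^\gamma\exp\big(CB^{1-\beta}\int_0^tg^{1-\gamma\beta}\,ds\big),&\alpha\in[1/2,1],\\[2pt]
g(t)^{(1-\beta)\gamma}\exp\big(CB^{1-\beta}\int_0^tg\,ds\big),&\alpha\in(0,1/2).
\end{cases}
\]
\end{thm}
\begin{rmk}
Unlike \cite{I1}, Theorem \ref{thm4} allows $\beta=0$ and does not ask $b$ to be divergence-free, periodic or integrable. The factor $B$ in \eqref{supercrit} is missing from the statement in \cite{I1}, although the proof there produces it. It cannot be omitted, as the case $b=0$, $g=1$, $t=0$ shows. Likewise, the constant in \cite[Theorem 2.3]{I1} depends on $\beta$ through the modulus used in its proof.
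\end{rmk}

\subsection{Motivation and heuristics}
Duhamel's formula bounds $M(t)$ by an integral of $(t-s)^{-1/(2\alpha)}\|b(s,\cdot)\|M(s)$. This involves the wrong norm of $b$, and it diverges when $\alpha\leq1/2$. However, a constant drift only translates the solution and cannot change $M$. We may therefore hope to replace $b$ by its increment across the width $(t-s)^{1/(2\alpha)}$ of the kernel. The singularity then becomes
\[
(t-s)^{(\beta-1)/(2\alpha)}=(t-s)^{1/q-1},
\]
which is integrable precisely when $2\alpha+\beta>1$. The Leray projection does no harm, because the differentiated Oseen kernel has finite moments of every order $\beta\in[0,1)$.

\section{Preliminaries}\label{secprelim}
\subsection{Local well-posedness and regularity}
We use the following classical facts. For smooth periodic data, \eqref{bh} and \eqref{nse} have unique smooth periodic solutions on a maximal interval $[0,T_*)$, and $M$ is unbounded there if $T_*<\infty$. This is the usual energy method \cite[Chapter 3]{MB}, based on $\frac d{dt}\|u\|_{H^k}^2\leq C(1+M)\|u\|_{H^k}^2$. The operator $\cN$ is bounded on every $H^k$, so it changes nothing. Solutions of \eqref{dd} obey the maximum principle $\|u(t,\cdot)\|\leq\|u_0\|$. Finally, in every dimension,
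\begin{equation}\label{heat}
\|\partial_e\mathrm{e}^{\tau\Delta}f\|\leq\min\big\{\|\partial_ef\|,\ (\pi\tau)^{-1/2}\|f\|\big\},\qquad |e|=1.
\end{equation}

\subsection{The kernel}
Let $P(\zeta)=I-\zeta\otimes\zeta/|\zeta|^2$ when there is a pressure, and $P=I$ otherwise. For a unit vector $e$ and $\tau>0$, let $\Gamma_\tau$ be the matrix kernel with symbol $i(e\cdot\zeta)P(\zeta)\exp(-\tau|\zeta|^{2\alpha})$. Convolutions are always taken over $\rd$, also for periodic functions.

\begin{lem}\label{kernel}
For $0\leq\beta<1$,
\begin{equation}\label{moment}
\int_{\rd}|y|^\beta|\Gamma_\tau(y)|\,dy\leq C(d,\alpha,\beta)\,\tau^{(\beta-1)/(2\alpha)},
\end{equation}
and the derivatives of $\Gamma_\tau$ in $y$ and $\tau$ also have finite moments of order $\beta$. If $f$ is bounded, and divergence-free when $P\neq I$, then $\Gamma_\tau*f=\partial_e\mathrm{e}^{-\tau\cL}f$. If $P\neq I$ and $f$ is a gradient with $|f|\leq C(1+|x|)^\beta$, then $\Gamma_\tau*f=0$.
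\end{lem}
\begin{proof}
By scaling, take $\tau=1$. Choose $\chi\in C_c^\infty(\rd\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}\zeta)=1$ for $\zeta\ne0$. The $j$th dyadic piece of $\Gamma_1$ is $2^{j(d+1)}h_j(2^jy)$, where
\[
\widehat h_j(\zeta)=i(e\cdot\zeta)P(\zeta)\chi(\zeta)\exp(-|2^j\zeta|^{2\alpha}).
\]
Every Schwartz seminorm of $h_j$ is $O(\min\{1,2^{-Nj}\})$ for every $N$. The moment of the $j$th piece is thus $O(2^{j(1-\beta)}\min\{1,2^{-Nj}\})$, which is summable because $\beta<1$. Derivatives only add positive powers of $2^j$. The two identities hold for each piece, since $P(\zeta)$ fixes $\zeta^\perp$ and annihilates $\zeta$. We sum them using the moment bounds.
\end{proof}

\section{The commutator estimate}\label{seccomm}
\begin{prop}\label{volterra}
Let $u$ solve \eqref{ddp} or \eqref{dd}, and let \eqref{condb} hold almost everywhere. There is $C_*=C_*(d,\alpha,\beta)$ such that, for $0\leq t_0<t\leq T$,
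\begin{equation}\label{V}
M(t)\leq\big\|\nabla\mathrm{e}^{-(t-t_0)\cL}u(t_0,\cdot)\big\|+C_*\int_{t_0}^t(t-s)^{1/q-1}g(s)M(s)\,ds.
\end{equation}
\end{prop}
\begin{proof}
Fix $t$ and a unit vector $e$, and put
\[
w(s,\cdot):=\mathrm{e}^{-(t-s)\cL}\partial_eu(s,\cdot)=\Gamma_{t-s}*u(s,\cdot).
\]
Since $\Gamma_{t-s}$ annihilates $\nabla p$,
\begin{equation}\label{weq}
\partial_sw=\Gamma_{t-s}*(\partial_su+\cL u)=\Gamma_{t-s}*\big((b\cdot\nabla)u\big).
\end{equation}
The differentiation is immediate in case A; for case B see Remark \ref{caseB}. Subtracting $(b\cdot\nabla)w$ gives
\begin{equation}\label{comm}
\big(\partial_sw-(b\cdot\nabla)w\big)(s,x)=\int_{\rd}\Gamma_{t-s}(y)\Big[\big(b(s,x-y)-b(s,x)\big)\cdot\nabla\Big]u(s,x-y)\,dy.
\end{equation}
By \eqref{condb} and \eqref{moment}, the right side is at most $C_*(t-s)^{1/q-1}g(s)M(s)$ in length.

It remains to apply the maximum principle for transport equations. The function $m(s):=\|w(s,\cdot)\|$ is continuous on $[t_0,t]$. Where $m>0$, A) or B) ensures that the supremum is attained in a compact set, locally uniformly in $s$. Hence $m$ is locally Lipschitz on $\{m>0\}\cap(t_0,t)$. At a point $s$ of differentiability, choose $x$ and a unit vector $\nu$ with $\nu\cdot w(s,x)=m(s)$. Then $m'(s)=\nu\cdot\partial_sw(s,x)$ and $\nabla(\nu\cdot w)(s,x)=0$. Therefore
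\[
m'(s)\leq C_*(t-s)^{1/q-1}g(s)M(s)
\]
almost everywhere on $\{m>0\}$. Integrate, note that $m(t)=\|\partial_eu(t,\cdot)\|$, and take the supremum over $e$.
\end{proof}

\begin{rmk}\label{caseB}
Case B includes no bound on $\partial_tu$ at infinity, so we justify \eqref{weq} there. It is used only near times $s_0>0$ with $\nabla u(s_0,\cdot)\not\equiv0$. For $\phi\in C_c^\infty$, divergence-free when there is a pressure, the equation gives
\begin{equation}\label{weak}
\frac d{ds}\int u\cdot\phi=-\int u\cdot\cL\phi+\int(b\cdot\nabla)u\cdot\phi,
\end{equation}
and the left side is continuous in $s$.

Suppose $c\in\rd$ and $(c\cdot\nabla)u(s_0,\cdot)$ annihilates all such $\phi$. This field is then zero or a divergence-free gradient, so it is harmonic. As it decays, it vanishes. Thus $\nabla u(s_0,\cdot)$ is invariant in the direction $c$, and its decay forces $c=0$. Consequently finitely many of the functionals $c\mapsto\int(c\cdot\nabla)u(s,\cdot)\cdot\phi$ control $|c|$, uniformly for $s$ near $s_0$. Taking $c=b(s,0)$ in \eqref{weak}, we get $|b(s,x)|\leq C(1+|x|)^\beta$ at the times near $s_0$ where \eqref{condb} holds.

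Hence \eqref{weak}, with a continuous left side, extends to the closure of the test fields in the norm $\|\cL\phi\|_{L^1}+\|(1+|x|)^\beta\phi\|_{L^1}$. Without pressure this closure contains all Schwartz fields. With pressure it contains the rows of each dyadic piece of $\Gamma_\tau(x-\cdot)$: such a row is the divergence of an antisymmetric Schwartz matrix, which we can cut off. By Lemma \ref{kernel} it contains the rows of $\Gamma_\tau(x-\cdot)$ in both cases. This gives \eqref{weq}, with $\partial_sw$ locally bounded.
\end{rmk}

\section{Proofs of main results}\label{secproofs}
The four subsections are independent, except that \S\ref{pf3} and \S\ref{pf4} use the same choice of $h$.

\subsection{Proof of Theorem \ref{thm1}}
The idea is that \eqref{hyp} can hold only for a time on which the rescaled solution is a small perturbation of the heat flow. Fix $r_0\in(0,1]$ such that $\Omega_0$ is concave on $[0,r_0]$. Since $\Omega$ is non-decreasing in $\xi$, \eqref{hyp} implies
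\begin{equation}\label{fujita}
\partial_t\Omega\geq4\partial_\xi^2\Omega+\Omega^2/\xi.
\end{equation}

\emph{Step 1: lower bounds for $\Omega$.} Let $0<r\leq r_0$ and $R\geq r$, and let $y$ solve
\[
y'=-\frac{4y}{R^2}+\frac{y^2}{2R},\qquad y(0)=\Omega_0(r).
\]
We claim that $\Omega\geq\phi:=y(t)\sin(\xi/R)$ on $[0,t_1]\times[0,\pi R]$ whenever $t_1\leq T$ and $y$ is finite on $[0,t_1]$. At $t=0$ this follows from $\Omega_0(\xi)\geq\Omega_0(r)\min\{\xi/r,1\}$. If the claim fails, take $k>2\max y/R$ and a point where $\mathrm{e}^{-kt}(\phi-\Omega)$ has a positive maximum. There $t>0$, and by monotonicity of $\Omega$ we may assume $0<\xi\leq\pi R/2$. The condition $\partial_\xi\Omega(\xi^+)\leq\partial_\xi\Omega(\xi^-)$ excludes a corner at this point, so $\partial_\xi^2(\phi-\Omega)\leq0$ from the left. Since $\sin z\geq z/2$ on $[0,\pi/2]$, we have $\partial_t\phi\leq4\partial_\xi^2\phi+\phi^2/\xi$. With \eqref{fujita} this gives
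\[
k(\phi-\Omega)\leq\partial_t(\phi-\Omega)\leq\frac{\phi^2-\Omega^2}{\xi}\leq\frac{2y}R(\phi-\Omega),
\]
a contradiction. In particular, $y$ stays finite on $[0,T]$.

For $r=r_0$ and $R=\max\{r_0,16/\Omega_0(r_0)\}$ we have $y'\geq y^2/(4R)$. Hence $T<T_1:=4R/\Omega_0(r_0)$. For $R=r$ we have $y\geq\Omega_0(r)\mathrm{e}^{-4t/r^2}$, so
\begin{equation}\label{slope}
\partial_\xi\Omega(t,0)\geq n(t):=\sup_{0<r\leq r_0}\frac{\Omega_0(r)}r\,\mathrm{e}^{-4t/r^2}.
\end{equation}
The function $n$ is positive and non-increasing, and $n(0^+)=\Omega_0'(0)$. Fix $t_0>0$ with $n(t_0)>\frac23\Omega_0'(0)$. Choose $\delta\leq r_0$ so small that $a:=\Omega_0(\delta)$ satisfies
\[
Ca\sqrt{T_1}\leq1/10,\qquad a<\sqrt{t_0}\,n(T_1),
\]
where $C=C(d)$ is the constant in \eqref{duh} below.

\emph{Step 2: upper bounds for $u$.} We may assume $u_0$ is not constant, and let $\theta:=2\|u_0\|/(aB)\in(0,1)$. Replace $u$ by $B^{-1}u(B^{-2}t,B^{-1}x)$. By \eqref{defB}, we now have
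\[
A:=\|u_0\|=\theta a/2,\qquad M(0)\leq(1-\theta)^2a/\delta.
\]
Write $U(t)=\|u(t,\cdot)\|$. Duhamel's formula, \eqref{heat} and Lemma \ref{kernel} with $\alpha=1$, $\beta=0$ give
\begin{equation}\label{duh}
U(t)\leq A+C\int_0^t\frac{U(s)^2}{\sqrt{t-s}}\,ds,\qquad M(t)\leq\min\Big\{M(0),\frac A{\sqrt{\pi t}}\Big\}+C\int_0^t\frac{U(s)M(s)}{\sqrt{t-s}}\,ds.
\end{equation}
On any compact subinterval $[0,t_1]$ of $[0,T_1]\cap[0,T_*)$, the first inequality and continuity give $U\leq2A$. As $2CA\sqrt{T_1}\leq\theta/10$, the second then gives
\[
\sup M\leq M(0)+\frac\theta5\sup M,\qquad\sup\sqrt t\,M\leq\frac A{\sqrt\pi}+\frac\pi{10}\sup\sqrt t\,M.
\]
Thus $T_*>T_1$, and on $[0,T_1]$
\begin{equation}\label{upper}
M(t)\leq\min\Big\{(1-\theta)\frac a\delta,\ \frac{\theta a}{2\sqrt t}\Big\}.
\end{equation}

\emph{Step 3: comparison.} We check that $M<n$ on $[0,T_1]$.
\begin{itemize}
\item If $t\leq\theta\delta^2/4$, then $n(t)\geq\mathrm{e}^{-\theta}a/\delta>(1-\theta)a/\delta\geq M(t)$.
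\item If $\theta\delta^2/4\leq t\leq t_0$, then $M(t)\leq\min\{1-\theta,\sqrt\theta\}\,a/\delta\leq\frac23\Omega_0'(0)<n(t)$.
\item If $t\geq t_0$, then $M(t)\leq a/\sqrt{t_0}<n(T_1)\leq n(t)$.
\end{itemize}
Undoing the scaling gives $M(t)<B^2n(B^2t)$, and \eqref{slope} concludes the proof. If $B\geq1$, we also have $n(B^2t)\leq n(t)\leq\partial_\xi\Omega(t,0)$. \qed

\subsection{Proof of Theorem \ref{thm2}}
On the cell $[-L/2,L/2]^d$, the periodic kernel of $\cN$ is $K(y)+\sum_{m\neq0}[K(y+Lm)-K(Lm)]$, up to an additive constant \cite{CZ}. The series is bounded because $\Phi$ is H\"older continuous. Using the cancellation of $K$ on $|y|<\min\{r,L/2\}$ and its size elsewhere, we get
\begin{equation}\label{log}
\|\cN f\|\leq C(d,L,K)\big(r\|\nabla f\|+(1+|\log r|)\|f\|\big),\qquad0<r\leq1.
\end{equation}
Taking $r=1/\lambda$, we find $C_1\geq1$ such that $\|\cN f\|\leq C_1\lambda\log\lambda$ whenever $\lambda\geq3$, $\|f\|\leq\lambda$ and $\|\nabla f\|\leq\lambda^2$. Put $C_0:=64C_1^2$, and let $\lambda(t)$ solve $\lambda'=C_0\lambda\log\lambda$ with $\lambda(0)=\lambda_0$. Thus $\log\lambda(t)=\log(\lambda_0)\exp(C_0t)\geq C_0t$. If $\cN=0$, take $C_1=C_0=0$ instead.

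We claim that $\|u(t,\cdot)\|<\lambda(t)/8$ and $M(t)<\lambda(t)^2$ on $[0,T_*)$. Both hold at $t=0$. Suppose $t$ is the first time at which one fails, and write $\lambda=\lambda(t)$. The maximum principle gives
\[
\|u(t,\cdot)\|\leq\|u_0\|+\int_0^t\|\cN u\|\,ds\leq\|u_0\|+\frac{\lambda-\lambda_0}8<\frac\lambda8.
\]
Now apply Duhamel's formula on $[t-h,t]$ with $h=\min\{t,\lambda^{-2}\}$. By \eqref{heat},
\[
M(t)\leq\max\Big\{M(0),\frac{\lambda^2}8\Big\}+2\sqrt h\Big(\frac{\lambda^3}8+C_1\lambda\log\lambda\Big)\leq\frac{\lambda^2}4+\frac{\lambda^2}4+\frac{\lambda(\log\lambda)^{3/2}}4<\lambda^2,
\]
where we used $8C_1\sqrt h\leq\sqrt{C_0t}\leq\sqrt{\log\lambda}$. So neither inequality fails. Hence $T_*=\infty$ and $M<\lambda^2$ for all time. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{pf3}
Fix $t$, and put $G:=g(t)$ and $\overline M:=\max_{[0,t]}M$. Define $h$ by
\begin{equation}\label{defh}
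C_*G\int_0^h\tau^{1/q-1}\,d\tau=\frac12,\qquad\text{that is,}\qquad h=(2C_*qG)^{-q}.
\end{equation}
For $t'\leq t$, apply \eqref{V} on $[\max\{0,t'-h\},t']$. The maximum principle and \eqref{moment} with $\beta=0$ give
\[
M(t')\leq\max\big\{M(0),\,C\|u_0\|h^{-1/(2\alpha)}\big\}+\overline M/2.
\]
Since $h^{-1/(2\alpha)}=CG^\gamma$, this is the theorem with a constant that depends on $d$.

To remove that dependence, we use the same commutator with a thinner kernel and take the maximum over scales too, in the spirit of \cite{SV}. Assume $\overline M>0$ and fix unit vectors $e,\nu$. Let $k_\sigma$ be the centered Gaussian density with variance $2\sigma$ along $e$ and variance $2\sigma/d$ in each perpendicular direction. Then $\int|y|^2k_\sigma\leq4\sigma$, so Cauchy-Schwarz gives $\int|y|^\beta|\partial_ek_\sigma|\leq2\sigma^{(\beta-1)/2}$. Set
\[
w(s,x,\sigma):=\partial_ek_\sigma*(\nu\cdot u)(s,x).
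\]
We have $|w|\leq\|u_0\|\sigma^{-1/2}$ and $|w(0,\cdot,\cdot)|\leq M(0)$. As in \eqref{comm}, whenever $0<s\leq t$ and $\nabla u(s,\cdot)\not\equiv0$,
\begin{equation}\label{comm2}
\partial_sw+\cL w-b\cdot\nabla w\leq4G\overline M\sigma^{(\beta-1)/2}.
\end{equation}
Let $\kappa:=1/(2\gamma)=\alpha+(\beta-1)/2$. For $\sigma_0$ to be chosen and $0<\epsilon<\sigma_0$, define
\[
\psi(\sigma):=\frac{\overline M}2\Big(1-\Big(\frac\sigma{2\sigma_0}\Big)^\kappa\Big)_+,\qquad\mu:=\sup_{[0,t]\times\rd\times[\epsilon,\infty)}(w-\psi).
\]
Suppose $\mu>\max\{M(0),\|u_0\|\sigma_0^{-1/2}\}$. By A) or B), the supremum is attained at some $(s,x,\sigma)$ with $s>0$ and $\sigma\leq\sigma_0$. There $w>0$, $\partial_sw\geq0$ and $\nabla w=0$. Now $\mathrm{e}^{\tau\Delta}k_\sigma$ is the convolution of $k_{\sigma+\tau}$ with a probability measure. So $\mathrm{e}^{\tau\Delta}w(s,\cdot,\sigma)\leq\mu+\psi(\sigma+\tau)$, and at the maximum point
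\[
w-\mathrm{e}^{\tau\Delta}w\geq\psi(\sigma)-\psi(\sigma+\tau)\geq0\qquad\text{for all }\tau>0.
\]
If $\alpha<1$, insert this in $\cL w=c_\alpha\int_0^\infty(w-\mathrm{e}^{\tau\Delta}w)\tau^{-1-\alpha}\,d\tau$ and keep only $\tau\geq\sigma$. If $\alpha=1$, divide by $\tau$ and let $\tau\to0$. Either way,
\[
\cL w\geq c\,\overline M\sigma_0^{-\kappa}\sigma^{\kappa-\alpha}=c\,\overline M\sigma_0^{-\kappa}\sigma^{(\beta-1)/2},\qquad c=c(\alpha,\beta)>0.
\]
This contradicts \eqref{comm2} once we choose $\sigma_0$ by $c\,\sigma_0^{-\kappa}=5G$. Hence
\[
w\leq\overline M/2+\max\big\{M(0),\|u_0\|(5G/c)^\gamma\big\}\qquad\text{for }\sigma\geq\epsilon.
\]
Let $\sigma=\epsilon\to0$ and take the supremum over $s$, $x$, $e$ and $\nu$. \qed

\subsection{Proof of Theorem \ref{thm4}}\label{pf4}
Fix $t$, let $\overline M:=\max_{[0,t]}M$, and take $h=(2C_*q\,g(t))^{-q}$ as in \eqref{defh}. For $t'\leq t$, apply \eqref{V} on $[0,t']$. The first term is at most $M(0)$. The part of the integral where $t'-s<h$ contributes at most $\overline M/2$. Elsewhere $(t'-s)^{1/q-1}\leq h^{1/q-1}=(2C_*q\,g(t))^{q-1}$. Taking the maximum over $t'$, we obtain
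\[
M(t)\leq\overline M\leq2M(0)+Cg(t)^{q-1}\int_0^tgM\,ds.
\]
Since $g\geq1$, the bounded function $Y:=M/g^{q-1}$ satisfies
\[
Y(t)\leq2M(0)+C\int_0^tg^qY\,ds.
\]
Gr\"onwall's lemma gives \eqref{main}, because $q-1=(1-\beta)\gamma$.

The bound \eqref{crit} follows at once from $g,B\geq1$. For \eqref{supercrit}, write $q=j+l$, where
\[
(j,l)=(\gamma,\,1-\gamma\beta)\ \text{ if }\alpha\geq1/2,\qquad(j,l)=((1-\beta)\gamma,\,1)\ \text{ if }\alpha<1/2.
\]
As $g$ is non-decreasing and $z\leq\mathrm{e}^z$,
\[
C\int_0^tg^q\,ds\leq g(t)^j\,C\int_0^tg^l\,ds\leq\log\lambda(t).
\]
Also $g(t)^{(1-\beta)\gamma}\leq g(t)^j\leq\log\lambda(t)$. Inserting both bounds in \eqref{main} gives \eqref{supercrit}. \qed

\end{document}
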